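# Which weighted colimits of enriched ∞-categories are Grothendieck constructions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gepner, Haugseng and Nikolaus proved that the (op)lax colimit of a diagram of ∞-categories is its Grothendieck construction. Its mapping spaces are therefore colimits of the mapping spaces of the diagram. We determine all weights whose colimits admit such a description, for categories enriched in any presentably symmetric monoidal ∞-category. They are exactly the weights whose colimits preserve fully faithful functors. They can be recognized on representable diagrams, and one coend formula computes the hom objects for all of them. We also compute lax colimits of enriched ∞-categories over any (∞,2)-category, and classify the conical and partially lax colimits to which the formula applies.

## 1. Introduction

### Previous results

Let $C$ be an ∞-category and $F\colon C\to\mathrm{Cat}_\infty$ a functor. The main theorem of [GHN] identifies the colimit of $F$ weighted by $a\mapsto C_{a/}$ with the cocartesian fibration classified by $F$. This colimit therefore has objects $(a,x)$ with $x\in F(a)$, and
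$$\mathrm{Map}((a,x),(b,y))\simeq \operatorname*{colim}_{f\in C(a,b)}F(b)(fx,y).$$
It is called oplax in [GHN]. We follow [AHM] and call it lax.

The theorem has since been extended as follows.

* Berman [Be] showed that partially lax colimits are localizations of the Grothendieck construction.
* Abellán, Haugseng and Martini [AHM] proved this for diagrams of (∞,2)-categories indexed by (∞,2)-categories. Every $\mathrm{Cat}_\infty$-weighted colimit can be rewritten as a partially lax one [GHL, AHM].
* Loubaton [Lo] and Gepner–Heine [GHe] proved versions for (∞,∞)-categories.

These results rely on fibrations, which are not available for general enrichments. Moreover, for a general weight they present the colimit as a localization and leave its hom objects undetermined.

Some other colimits of ∞-categories are understood explicitly. Haine, Ramzi and Steinebrunner [HRS] compute mapping spaces in pushouts along fully faithful functors. They also record that filtered colimits preserve fully faithful functors, while pushouts and geometric realizations do not. Sattler and Wärn [SW] show that $C$-indexed colimits of spaces commute with pullbacks when $C$ is *confluent*, meaning that every span has a weakly contractible category of cocones. For ordinary enriched categories there is a Grothendieck construction in [BW].

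### New results

Let $V$ be a presentably symmetric monoidal ∞-category with unit $\mathbb 1$, and let $\mathcal K=\mathrm{Cat}_V$ be the ∞-category of small $V$-categories. Let $B$ be a small $\mathcal K$-enriched category, for instance an ∞-category or an (∞,2)-category. The setting includes spectral categories, dg categories, and $(\infty,n)$-categories for $1\le n\le\infty$.

For a weight $W\colon B^{op}\to\mathcal K$ and a diagram $F\colon B\to\mathcal K$, write $W\star F$ for the weighted colimit. A pair $u\in W(a)$, $x\in F(a)$ gives an object $[u,x]$ of $W\star F$, and every object arises in this way (Lemma 2.2).

Given also $w\in W(b)$ and $y\in F(b)$, there is a canonical map
$$\chi\colon \int^{\,a\xrightarrow{f}c\xleftarrow{g}b} F(c)(fx,gy)\otimes \kappa_{u,w}(c,f,g)\longrightarrow (W\star F)([u,x],[w,y]),$$
where
$$\kappa_{u,w}(c,f,g)=\int^{t\in W(c)}W(a)(u,f^*t)\otimes W(b)(g^*t,w).$$
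It forms the composites
$$[u,x]\to[f^*t,x]\simeq[t,fx]\to[t,gy]\simeq[g^*t,y]\to[w,y].$$
When $B$ is an ∞-category, the outer coend is the ordinary one over the ∞-category of cospans from $a$ to $b$. Section 4 gives the general definition.

Following Guitart [Gu], call a commutative square of $V$-categories
$$\begin{array}{ccc}P&\xrightarrow{\ q\ }&A'\\ {\scriptstyle p}\downarrow&&\downarrow{\scriptstyle y}\\ A&\xrightarrow{\ x\ }&G\end{array}$$
*exact* if $\int^{t\in P}A(u,pt)\otimes A'(qt,w)\to G(xu,yw)$ is an equivalence for all $u,w$. We denote this square by $(P;A,A';G)$.

**Theorem A.** *The following conditions on a weight $W$ are equivalent.*

1. *The functor $W\star-$ sends pointwise fully faithful maps to fully faithful functors.*
2. *The map $\chi$ is an equivalence for every diagram $F$ and all $u,x,w,y$.*
3. *The map $\chi$ is an equivalence for every representable diagram $F=B(d,-)$ and all $u,x,w,y$.*
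4. *The functor $W\star-$ sends pointwise exact squares to exact squares.*

We call such a $W$ a *Grothendieck weight*. Condition (3) involves only $W$, because $W\star B(d,-)=W(d)$.

The theorem is optimal in the following sense. Any natural description of the hom objects of $W\star F$ that depends on $F$ only through the system of objects $F(c)(fx,gy)$ implies (1). So whenever any such description exists, $\chi$ is one.

For lax colimits the formula simplifies. A lax cocone on $F$ with vertex $E$ has legs $\iota_a\colon F(a)\to E$ and coherent transformations $\iota_a\Rightarrow\iota_bF(f)$. Applying $\iota_b$ and precomposing with these transformations gives maps
$$\mu\colon \operatorname*{colim}_{f\in B(a,b)^{op}}F(b)(fx,y)\longrightarrow E(\iota_ax,\iota_by).$$

**Theorem B.** *Let $B$ be a small (∞,2)-category and $F\colon B\to\mathrm{Cat}_V$ a functor. A lax cocone on $F$ is a lax colimit if and only if its legs are jointly essentially surjective and all the maps $\mu$ are equivalences.*

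For $V$ the ∞-category of spaces and $B$ an ∞-category, apply this to the cocone given by cocartesian transport. The result is [GHN, Theorem 1.1(i)], and part (ii) follows by taking opposites.

For a span $\sigma=(a\leftarrow d\to b)$ in an ∞-category $C$, let $C_{\sigma/}$ be its ∞-category of cocones.

**Theorem C.** *Let $C$ be a small ∞-category. A weight $W\colon C^{op}\to\mathrm{Cat}_V$ is a Grothendieck weight if and only if the square*
$$\Big(\operatorname*{colim}_{c\in (C_{\sigma/})^{op}}W(c);\ W(a),\,W(b);\ W(d)\Big)$$
*is exact for every span $\sigma$. In particular:*

* (a) *If $C$ has pushouts, the condition is that $W$ sends pushout squares to exact squares.*
* (b) *$C$-indexed colimits in $\mathrm{Cat}_V$ preserve fully faithful functors if and only if $|C_{\sigma/}|\otimes\mathbb 1\to\mathbb 1$ is an equivalence for every $\sigma$.*
* (c) *For a class $S$ of arrows of $C$, the partially lax weight $a\mapsto C_{a/}[S^{-1}]$ is a Grothendieck weight if and only if every square*
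$$\big(C_{\sigma/}[S^{-1}];\ C_{a/}[S^{-1}],\,C_{b/}[S^{-1}];\ C_{d/}[S^{-1}]\big)$$
*is exact when regarded in $\mathrm{Cat}_V$.*

To my knowledge Theorems A and C are new already for unenriched ∞-categories, except that sufficiency in C(b) then follows from [SW]. The new content of Theorem B is the arbitrary enrichment. We do not treat the oriented colimits of [GHe], which use the non-symmetric Gray product.

The proofs use two existing ideas. The first is Street's encoding of profunctors as cospans [St]. The second is descent: presheaves turn colimits into limits. Descent is used in related ways in [HRS] and [SW].

## 2. Background

"Surjective" means essentially surjective, and $\emptyset$ denotes an initial object. We use the following foundations.

**(F1) Enriched categories** [GHa, Ha, Hi1]. The ∞-category $\mathcal K$ is presentably symmetric monoidal, with unit denoted $1$. Every object of $A\otimes A'$ is equivalent to a pair, and hom objects between pairs are tensor products. Fully faithful surjective functors are equivalences. The legs of a colimit cocone are jointly surjective. Coproducts are disjoint unions, with initial hom objects between the summands.

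A $V$-category together with a surjection from a set $O$ is presented by an algebra in the monoidal ∞-category $\mathrm{Mat}_O(V)$ of $O\times O$ matrices. Functors from it to $H$ with prescribed values on $O$ are algebra maps to the matrix $H|_O$ of hom objects.

**(F2) Profunctors** [Hi1, Hi2, He1, He2, BM]. Put $\mathrm{Prof}(A,A')=\mathrm{Fun}_V(A^{op}\otimes A',V)$. In matrix terms its objects are bimodules. Colimits and equivalences in it are computed on values, and $\mathrm{Prof}$ sends colimits in either variable to limits.

These ∞-categories are the fibres of a cartesian and cocartesian fibration $\mathcal P\to\mathcal K\times\mathcal K$. Cartesian transport $(\alpha,\beta)^*$ is restriction. Cocartesian transport is left Kan extension:
$$((\alpha,\beta)_!M)(p,q)\simeq\int^{s,t}\mathrm{Hom}(p,\alpha s)\otimes M(s,t)\otimes\mathrm{Hom}(\beta t,q).$$
Coends satisfy the Yoneda and Fubini formulas. The assignment $G\mapsto\mathrm{Hom}_G$ is a functor $\mathcal K\to\mathcal P$.

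**(F3) Weighted colimits** [Hi1, Hi2, He2]. The ∞-category $\mathcal A=\mathrm{Fun}_{\mathcal K}(B,\mathcal K)$ is presentable and tensored over $\mathcal K$. Colimits, tensors and equivalences are pointwise. With $h^a=B(a,-)$ we have
$$\mathrm{Map}(K\otimes h^a,X)\simeq\mathrm{Map}(K,X(a)).$$
So the objects $K\otimes h^a$ generate $\mathcal A$ under colimits, and an object $x\in X(a)$ is the same as a map $x\colon h^a\to X$.

The functor
$$T=W\star-\colon\mathcal A\to\mathcal K$$
preserves colimits and tensors, naturally in $W$. We have $Th^a\simeq W(a)$ and $B(-,b)\star X\simeq X(b)$. We define $[u,x]=(Tx)(u)$.

**(F4) Change of enrichment** [GHa, He2]. A colimit-preserving symmetric monoidal functor $V\to V'$ induces a functor $\mathrm{Cat}_V\to\mathrm{Cat}_{V'}$ of the same kind, computed on hom objects and compatible with weighted colimits. Using the functor from spaces to $V$, we regard ∞-categories as $V$-categories and (∞,2)-categories as $\mathcal K$-categories. Diagrams and coends over them are the usual ones.

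Let $\mathcal D\to\mathcal X$ be a cartesian and cocartesian fibration with cocomplete fibres. Consider a colimit cocone $X_\bullet\colon I^\triangleright\to\mathcal X$ with legs $\alpha_i\colon X_i\to X_\infty$, and a lift $M_\bullet$ that sends the arrows of $I$ to cartesian arrows. We say that the fibration *has descent* if, for all such data,
$$\text{all }M_i\to M_\infty\text{ are cartesian}\iff \operatorname*{colim}_i\alpha_{i!}M_i\to M_\infty\text{ is an equivalence.}$$
This property is inherited by pullbacks along colimit-preserving functors.

**Lemma 2.1.**

* (a) *For $x\colon A\to G$, the map $\mathrm{Hom}_A\to G(x-,-)$ is cocartesian over $(1,x)$, and $\mathrm{Hom}_A\to G(-,x-)$ is cocartesian over $(x,1)$.*
* (b) *Restriction in one variable commutes with left Kan extension in the other.*
* (c) *External tensor product with a fixed profunctor preserves cocartesian arrows and colimits in $\mathcal P$.*
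* (d) *The fibrations over $\mathcal K$ with fibres $\mathrm{Prof}(-,A)$ and $\mathrm{Prof}(A,-)$ have descent.*

*Proof.* Parts (a) and (b) follow from the Kan extension formula and the Yoneda formula.

External tensor product preserves cocartesian arrows by the Fubini formula. It also preserves colimits in the base and in the fibres. A colimit in $\mathcal P$ is formed by transporting the diagram to the fibre over the colimit in the base and taking the colimit there. This proves (c).

For (d), the restriction functor $\mathrm{Prof}(X_\infty,A)\to\lim_i\mathrm{Prof}(X_i,A)$ is an equivalence. Its left adjoint is $(M_i)\mapsto\operatorname{colim}\alpha_{i!}M_i$. The two conditions in the definition of descent say that a map, respectively its adjunct, is an equivalence, so they agree. The other variable is treated in the same way. ∎

**Lemma 2.2.** *For $X\in\mathcal A$, the functors $Tx\colon W(a)\to TX$, taken over all $a$ and all $x\in X(a)$, are jointly surjective.*

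*Proof.* This holds for $X=K\otimes h^a$, because the objects of $K\otimes W(a)$ are pairs. The class of $X$ for which it holds is closed under colimits, because $T$ preserves colimits and colimit cocones are jointly surjective. ∎

## 3. Collages

We want to apply $T$ to profunctors. To do so we encode them as cospans.

A cospan $\xi=(A\xrightarrow{i}G\xleftarrow{j}A')$ has *ends* $A,A'$ and *apex* $G$. Restricting $\mathrm{Hom}_G$ defines a functor
$$\rho\colon\mathrm{Cosp}(\mathcal K)\to\mathcal P,\qquad \rho(\xi)=G(i-,j-).$$
A map of cospans is a *$\rho$-equivalence* if $\rho$ inverts it. Thus it is an equivalence on the ends and on the hom objects from the first end to the second.

Call $\xi$ a *collage* if $i$ and $j$ are fully faithful and jointly surjective, and every $G(ja',ia)$ is initial. For certain cartesian $V$, the next lemma is a form of Hinich's description of correspondences [Hi1, §8].

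**Lemma 3.1.** *The functor $\rho$ has a fully faithful left adjoint over $\mathcal K\times\mathcal K$, whose essential image consists of the collages.*

*Proof.* Fix the ends $A,A'$ and choose sets $O,O'$ of representatives for their objects. Let $R\in\mathrm{Alg}(\mathrm{Mat}_{O\sqcup O'}(V))$ be the block diagonal algebra presenting $A\sqcup A'$.

Given $M\in\mathrm{Prof}(A,A')$, let $\widetilde M$ be the $R$-bimodule with $M$ in the block $O\times O'$ and $\emptyset$ elsewhere. This construction is left adjoint to taking that block.

Algebras under $R$ are algebras in $R$-bimodules, and the free one on $\widetilde M$ is $\coprod_{n\ge0}\widetilde M^{\otimes_Rn}$ [HA, §§3.4.1, 4.1.1, 4.4.1]. Every matrix product $\widetilde M\otimes R^{\otimes k}\otimes\widetilde M$ is initial, so $\widetilde M\otimes_R\widetilde M$ is initial. The free algebra is therefore $R\sqcup\widetilde M$. It presents a collage $LM$ with $\rho LM\simeq M$.

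For a cospan $\xi$ with the same ends and with apex $H$, (F1) gives
$$\mathrm{Map}_{A\sqcup A'/}(LM,\xi)\simeq\mathrm{Map}_{R/}(R\sqcup\widetilde M,\,H|_{O\sqcup O'})\simeq\mathrm{Map}(M,\rho\xi).$$
So $L$ is a fully faithful left adjoint on this fibre. If $\xi$ is a collage, the counit $L\rho\xi\to\xi$ is surjective on apexes and is an equivalence on all four blocks of hom objects. Hence it is an equivalence.

Finally, $\rho$ is a map of cartesian fibrations over $\mathcal K\times\mathcal K$: a map of cospans is cartesian exactly when it is invertible on apexes. So the fibrewise adjoints assemble into a relative left adjoint [HA, 7.3.2.6]. ∎

For $v\in V$, let $\Sigma_v$ be the collage with ends $1,1$ and profunctor $v$. The apex of $\Sigma_{\mathbb 1}$ is the arrow category $[1]$.

Cospans are tensored termwise, and $\rho$ takes their tensor product to the external tensor product. Tensoring a collage with a single $V$-category gives a collage. In particular
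$$H_Z=\Sigma_{\mathbb 1}\otimes Z=(Z\to[1]\otimes Z\leftarrow Z)$$
is a collage, and the projection $H_Z\to(Z=Z=Z)$ is a $\rho$-equivalence.

Define collages and $\rho$-equivalences in $\mathrm{Cosp}(\mathcal A)$ pointwise. Write $\mathrm{Coll}(\mathcal K)\simeq\mathcal P$ and $\mathrm{Coll}(\mathcal A)$ for the full subcategories of collages. For $X,Y\in\mathcal A$, let $\mathrm{Prof}(X,Y)$ be the ∞-category of collages with ends $X,Y$. An object $M$ of it has components $M_e\in\mathrm{Prof}(X(e),Y(e))$ for $e\in B$.

**Lemma 3.2.**

* (a) *The subcategory $\mathrm{Coll}(\mathcal A)\subset\mathrm{Cosp}(\mathcal A)$ is generated under colimits by the objects $D\otimes h^e$ with $D\in\mathrm{Coll}(\mathcal K)$. The inclusion has a right adjoint $r$, and the counit $r\xi\to\xi$ is a $\rho$-equivalence.*
* (b) *The functor $\mathrm{Coll}(\mathcal A)\to\mathcal A\times\mathcal A$ is a cartesian and cocartesian fibration. Cartesian arrows, cocartesian arrows and fibrewise colimits are computed and detected pointwise.*
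* (c) *$T$ sends collages to collages, and preserves cocartesian arrows and fibrewise colimits.*
* (d) *For $\gamma\in X(e)$, $\delta\in Y(e)$ and $v\in V$, the object*
$$N_{\gamma,\delta}(v)=(\gamma,\delta)_!(\Sigma_v\otimes h^e)\in\mathrm{Prof}(X,Y)$$
*corepresents $M\mapsto\mathrm{Map}_V(v,M_e(\gamma,\delta))$. These objects generate $\mathrm{Prof}(X,Y)$ under colimits.*

*Proof.* (a) Let $\mathcal G$ consist of the collages $(K=K\leftarrow\emptyset)$, $(\emptyset\to K=K)$ and $\Sigma_v$, where $K$ and $v$ range over sets of generators of $\mathcal K$ and $V$. By Lemma 3.1, a map in $\mathrm{Cosp}(\mathcal K)$ is a $\rho$-equivalence exactly when $\mathrm{Map}(D,-)$ inverts it for all $D\in\mathcal G$.

Let $\mathcal C\subset\mathrm{Cosp}(\mathcal A)$ be generated under colimits by the $D\otimes h^e$ with $D\in\mathcal G$. It consists of collages, because collages in $\mathcal K$ are closed under colimits by Lemma 3.1. It is presentable, so its inclusion has a right adjoint $r$. The counit is inverted by every $\mathrm{Map}(D\otimes h^e,-)$, so it is a $\rho$-equivalence. A $\rho$-equivalence between collages is an equivalence. Hence $\mathcal C=\mathrm{Coll}(\mathcal A)$.

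(b) By (a), $r$ is computed pointwise. The restriction of a collage $X\to G\leftarrow Y$ to new ends $X',Y'$ is $r(X'\to G\leftarrow Y')$. Cocartesian transport to new ends is given by the pushout $G\sqcup_{X\sqcup Y}(X'\sqcup Y')$. Fibrewise colimits are colimits under $X\sqcup Y$. The last two constructions give collages because they are colimits of collages, the cospan $X\to X\sqcup Y\leftarrow Y$ being a collage. All three constructions are pointwise.

(c) We have $T(D\otimes h^e)\simeq D\otimes W(e)$, which is a collage. Now use (a), the descriptions in (b), and the fact that $T$ preserves colimits.

(d) The first claim follows by adjunction. It shows that a set of these objects detects equivalences in $\mathrm{Prof}(X,Y)$. The subcategory they generate under colimits is presentable, hence coreflective, and its counit is then an equivalence. ∎

We also write $r$ for the coreflection onto $\mathrm{Coll}(\mathcal K)$.

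## 4. The comparison map

Let $\xi$ be a cospan in $\mathcal A$. Since $Tr\xi$ is a collage, the map $Tr\xi\to T\xi$ factors through a natural map
$$\theta_\xi\colon Tr\xi\longrightarrow rT\xi.$$
Call $\xi$ *good* if $\theta_\xi$ is an equivalence. Equivalently, $Tr\xi\to T\xi$ is a $\rho$-equivalence.

For $x\in F(a)$ and $y\in F(b)$, take $\xi=(h^a\xrightarrow{x}F\xleftarrow{y}h^b)$ and $M=r\xi$. Then $M_c(f,g)=F(c)(fx,gy)$. **We define $\chi$ to be the value of $\theta_\xi$ at $(u,w)$:**
$$\chi\colon (TM)(u,w)\to (TF)([u,x],[w,y]).$$
The next proposition identifies the source with the coend in the introduction. For $j=(c,f,g)$ and $j'=(c',f',g')$, put $M(j)=M_c(f,g)$ and
$$J(j,j')=\int^{k\in B(c,c')}B(a,c')(f',kf)\otimes B(b,c')(kg,g').$$

**Proposition 4.1.** *For any $M\in\mathrm{Prof}(h^a,h^b)$, the object $(TM)(u,w)$ is the geometric realization of a bar construction with $n$-simplices*
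$$\coprod_{j_0,\dots,j_n}M(j_0)\otimes J(j_0,j_1)\otimes\dots\otimes J(j_{n-1},j_n)\otimes\kappa_{u,w}(j_n),$$
*where the $j_i$ range over a set of representatives. If $B$ is an ∞-category, it is the ordinary coend $\int^jM(j)\otimes\kappa_{u,w}(j)$ over the ∞-category $B_{a,b/}$ of cospans.*

*Proof.* Write $N_j(v)=N_{f,g}(v)$. The Kan extension formula and Lemma 3.2(c) give
$$N_j(v)(j')\simeq v\otimes J(j,j'),\qquad (TN_j(v))(u,w)\simeq v\otimes\kappa_{u,w}(j).$$
The functor $\mathrm{Prof}(h^a,h^b)\to\prod_jV$, $M\mapsto(M(j))_j$, is conservative and preserves colimits. It has left adjoint $(v_j)\mapsto\coprod_jN_j(v_j)$. So $M$ is the realization of its monadic resolution, whose $n$-simplices are
$$\coprod_{j_0,\dots,j_n}N_{j_n}\big(M(j_0)\otimes J(j_0,j_1)\otimes\dots\otimes J(j_{n-1},j_n)\big).$$
Applying the colimit-preserving functor $(T-)(u,w)$ proves the first claim.

Suppose $B$ is an ∞-category. Then $\mathrm{Prof}(h^a,h^b)$ is the ∞-category of sections of the cartesian fibration classified by $c\mapsto\mathrm{Fun}(B(a,c)\times B(b,c),V)$. By [GHN, Proposition 7.3], such sections are functors to $V$ from the total ∞-category of $c\mapsto B(a,c)\times B(b,c)$, which is $B_{a,b/}$. In $\mathrm{Fun}(B_{a,b/},V)$ the functor $N_j$ is left adjoint to evaluation at $j$, so $M\simeq\int^jN_j(M(j))$. Apply $(T-)(u,w)$ again. ∎

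On the term indexed by $(c,f,g)$, the map $\chi$ is obtained by cocartesian transport from the canonical functor $F(c)\otimes W(c)\to TF$. It is thus the composition described in the introduction.

Condition (2) of Theorem A now says that all cospans with representable ends are good. Condition (3) says that all cospans $h^a\to h^d\leftarrow h^b$ are good. The next lemma holds for every weight.

**Lemma 4.2.**

* (a) *If $\xi'\to\xi$ and $T\xi'\to T\xi$ are $\rho$-equivalences, then $\xi$ is good if and only if $\xi'$ is.*
* (b) *Let $(P;X,Y;G)$ be a pointwise exact square in $\mathcal A$. The cospan $X\to G\leftarrow Y$ is good if and only if $(TP;TX,TY;TG)$ is exact.*
* (c) *All cospans $(X=X\leftarrow Z)$ and $(Z\to X=X)$ are good.*
* (d) *If $\xi$ is good and $\eta$ is any cospan in $\mathcal K$, then $\eta\otimes\xi$ is good.*

*Proof.* Part (a) follows from the naturality of $\theta$.

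(b) Let $\xi$ be the cospan. The square is a map $(P=P=P)\to\xi$, and exactness says that the induced map $H_P\to r\xi$ is cocartesian. Hence $H_{TP}\to Tr\xi$ is cocartesian. Its composite with $\theta_\xi$ is cocartesian exactly when $\theta_\xi$ is an equivalence. That composite is the map induced by the image square.

(c) The squares $(Z;X,Z;X)$ and $(Z;Z,X;X)$ are exact by Lemma 2.1(a), both before and after applying $T$. Now use (b).

(d) First, $\zeta\otimes Z$ is good for every cospan $\zeta$ in $\mathcal K$ and every $Z\in\mathcal A$. Indeed, $r\zeta\otimes Z\to\zeta\otimes Z$ is a $\rho$-equivalence from a collage, so it is the counit. Its image $r\zeta\otimes TZ\to\zeta\otimes TZ$ is again a $\rho$-equivalence.

Next let $M\in\mathrm{Coll}(\mathcal A)$. By Lemma 2.1(c), both sides of
$$\theta_{\eta\otimes M}\colon Tr(\eta\otimes M)\to r(\eta\otimes TM)$$
preserve colimits in $M$. The first step shows that this map is an equivalence for $M=D\otimes h^e$. By Lemma 3.2(a), it is an equivalence for all $M$.

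Finally, if $\xi$ is good, then $\eta\otimes r\xi\to\eta\otimes\xi$ and its image under $T$ are $\rho$-equivalences. Apply (a). ∎

## 5. Proof of Theorem A

The following lemma passes from representable diagrams to arbitrary ones.

**Lemma 5.1.** *Let $\mathcal D\to\mathcal A$ have descent. Fix $A\in\mathcal K$, and let $\mathcal E\to\mathcal A$ be the fibration with fibres $\mathrm{Prof}(TX,A)$. Let $\Phi\colon\mathcal D\to\mathcal E$ be a functor over $\mathcal A$ that preserves cocartesian arrows and fibrewise colimits.*

*If $\Phi$ preserves cartesian arrows over all maps $h^{a'}\to K\otimes h^a$, then $\Phi$ preserves all cartesian arrows.*

*Proof.* The fibration $\mathcal E$ has descent by Lemma 2.1(d). Call a map in $\mathcal A$ *admissible* if $\Phi$ preserves the cartesian arrows over it. Admissible maps are closed under composition. Call $X$ *tame* if every map from a representable to $X$ is admissible. By hypothesis each $K\otimes h^a$ is tame.

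*Step 1: every map $\alpha\colon X'\to X$ between tame objects is admissible.*

Let $M\in\mathcal D_X$ and consider the comparison map
$$\beta\colon\Phi(\alpha^*M)\to(T\alpha,1)^*\Phi M.$$
For each $x\colon h^a\to X'$, both $x$ and $\alpha x$ are admissible. By two-out-of-three, $(Tx,1)^*\beta$ is an equivalence. The functors $Tx$ are jointly surjective by Lemma 2.2, so $\beta$ is an equivalence.

*Step 2: a colimit $X=\operatorname{colim}_IX_i$ of tame objects is tame.*

Let $\alpha_i$ be the legs and let $M\in\mathcal D_X$. Form the cartesian lift $M_i=\alpha_i^*M$ of the cocone. Descent for $\mathcal D$ gives $\operatorname{colim}\alpha_{i!}M_i\simeq M$. The hypotheses on $\Phi$ then give
$$\operatorname*{colim}_i\ (T\alpha_i,1)_!\,\Phi M_i\simeq\Phi M.$$
By Step 1, $\Phi M_\bullet$ sends the arrows of $I$ to cartesian arrows. Descent for $\mathcal E$ now shows that each $\Phi M_i\to\Phi M$ is cartesian. So each $\alpha_i$ is admissible.

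The functors $X_i(a)\to X(a)$ are jointly surjective. Hence every map $h^a\to X$ factors through some $\alpha_i$ and is a composite of admissible maps.

The objects $K\otimes h^a$ generate $\mathcal A$ under colimits, so every object is tame. By Step 1, every map is admissible. ∎

**Lemma 5.2.** *Let $\alpha\colon X'\to X$ be a map in $\mathcal A$. Suppose that $X'\xrightarrow{\alpha}X\xleftarrow{\gamma}h^e$ is good for all $e$ and $\gamma$. Then for every $Y$, the functor $T$ preserves the cartesian arrows of $\mathrm{Coll}(\mathcal A)$ over $(\alpha,1_Y)$.*

*Proof.* We must show that
$$T(\alpha,1)^*M\to(T\alpha,1)^*TM$$
is an equivalence for all $M\in\mathrm{Prof}(X,Y)$. Both sides preserve colimits in $M$. By Lemma 3.2(d) we may take
$$M=(1,\delta)_!N,\qquad N=(\gamma,1)_!(\Sigma_v\otimes h^e)\in\mathrm{Prof}(X,h^e).$$

Consider the map of cospans
$$\xi'=\Sigma_v\otimes(X'\to X\leftarrow h^e)\ \longrightarrow\ \xi=\Sigma_v\otimes(X=X\leftarrow h^e).$$
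By Lemma 2.1(a),(c), we have $r\xi\simeq N$. Put $N'=r\xi'$. The map $\xi'\to\xi$ is the identity on apexes, so both $N'\to N$ and $rT\xi'\to rT\xi$ are cartesian. Both cospans are good, by the hypothesis and Lemma 4.2(c),(d). Hence $TN'\to TN$ is cartesian.

Cocartesian transport along $(1,\delta)$ turns $N'\to N$ into an arrow $M'\to M$ over $(\alpha,1_Y)$. This arrow is cartesian by Lemma 2.1(b). Since $T$ preserves cocartesian arrows, $TM'\to TM$ is the transport of $TN'\to TN$ along $(1,T\delta)$. It is cartesian by Lemma 2.1(b) again. ∎

**Proof of Theorem A.** We add a fifth condition:

> (5) Every cospan in $\mathcal A$ is good.

The implications (5)⇒(2)⇒(3) are immediate. The implication (5)⇒(4) is Lemma 4.2(b).

**(4)⇒(1).** A functor $A\to G$ is fully faithful exactly when the square $(A;A,A;G)$, with identity maps out of the first corner, is exact.

**(1)⇒(5).** For a cospan $\xi=(X\xrightarrow{x}G\xleftarrow{y}Y)$ in $\mathcal K$ or in $\mathcal A$, form the double mapping cylinder
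$$G^+=([1]\otimes X)\sqcup_XG\sqcup_Y([1]\otimes Y).$$
Here we glue the target end of the first cylinder and the source end of the second. The free ends give a cospan $\xi^+=(X\to G^+\leftarrow Y)$. Collapsing the cylinders gives a map $\xi^+\to\xi$.

*Claim.* For a cospan in $\mathcal K$, the legs of $\xi^+$ are fully faithful, the hom objects from $Y$ to $X$ are initial, and $\xi^+\to\xi$ is a $\rho$-equivalence.

To see this, put $G_1=([1]\otimes X)\sqcup_XG$. The cospan $X\to G_1\leftarrow G$ is the collage $(1,x)_!H_X$. The cospan $G_1\to G^+\leftarrow Y$ is the collage $(y,1)_!H_Y$, with $y$ regarded as a functor to $G_1$. This gives the first two assertions. By Lemma 2.1(a), the collapsing maps induce
$$G^+(p,q)\simeq G_1(p,yq)\simeq G(xp,yq)\qquad(p\in X,\ q\in Y),$$
which is the third.

Now let $\xi$ be a cospan in $\mathcal A$. By the claim, the counit $r\xi^+\to\xi^+$ is pointwise an equivalence on all four blocks of hom objects. So it is pointwise fully faithful on apexes. By (1), the map $Tr\xi^+\to T\xi^+$ is fully faithful on apexes. It is also an equivalence on ends, so it is a $\rho$-equivalence. Thus $\xi^+$ is good.

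Since $T$ preserves pushouts and tensors, $T(\xi^+)\simeq(T\xi)^+$. By the claim, both $\xi^+\to\xi$ and its image under $T$ are $\rho$-equivalences. Lemma 4.2(a) shows that $\xi$ is good.

**(3)⇒(5).** Objects of a tensor product are pairs. So every cospan $h^{a'}\to K\otimes h^a\leftarrow h^e$ is equivalent to one of the form
$$(1\to K\leftarrow1)\otimes(h^{a'}\to h^a\leftarrow h^e).$$
It is good by (3) and Lemma 4.2(d).

Fix $Y\in\mathcal A$. The fibration over $\mathcal A$ with fibres $\mathrm{Prof}(X,Y)$ has descent, by Lemmas 2.1(d) and 3.2(b). Apply Lemma 5.1 to
$$\Phi=T\colon\mathrm{Prof}(X,Y)\to\mathrm{Prof}(TX,TY).$$
Its hypotheses hold by Lemmas 3.2(c) and 5.2. Hence $T$ preserves cartesian arrows over all maps $(\alpha,1)$.

Lemmas 2.1, 3.2 and 4.2 and condition (3) are symmetric in the two ends. The same argument with the ends exchanged therefore treats all maps $(1,\beta)$. By composition, $T\colon\mathrm{Coll}(\mathcal A)\to\mathrm{Coll}(\mathcal K)$ preserves all cartesian arrows.

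Let $\xi$ be a cospan with apex $G$. The map $\xi\to(G=G=G)$ induces a cartesian arrow $r\xi\to H_G$. So both $Tr\xi\to H_{TG}$ and $rT\xi\to H_{TG}$ are cartesian over the same map. It follows that $\theta_\xi$ is an equivalence. ∎

**Corollary 5.3.** *Grothendieck weights remain Grothendieck weights after any change of enrichment $V\to V'$ as in (F4). In particular, if a weighted colimit preserves fully faithful functors of ∞-categories, it preserves fully faithful functors of $V$-categories for every $V$.*

*Proof.* Change of enrichment preserves collages, $\rho$-equivalences and representables, and commutes with $T$. So it preserves good cospans. Every cospan of representables for the new enrichment comes from one for the old enrichment. Apply condition (3). ∎

## 6. Lax colimits

Fix $w\in W(b)$. The corresponding map of weights $B(-,b)\to W$ gives functors
$$\iota_X\colon X(b)\to TX,\qquad y\mapsto[w,y].$$
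They are natural in $X$ and compatible with tensors.

For $x\in F(a)$, consider the naturality square $(B(a,b);W(a),F(b);TF)$ of the map $x\colon h^a\to F$. It is exact when the maps
$$\lambda\colon\int^{f\in B(a,b)}W(a)(u,f^*w)\otimes F(b)(fx,y)\longrightarrow(TF)([u,x],[w,y])$$
are equivalences. Call $w$ *generic* if $\lambda$ is an equivalence for every representable $F$ and all $a,u,x,y$.

**Proposition 6.1.** *Let $W$ be any weight. If $w$ is generic, then $\lambda$ is an equivalence for every $F$ and all $a,u,x,y$.*

*Proof.* Let $\mathcal D\to\mathcal A$ be the fibration with fibres $\mathrm{Prof}(X(b),1)$. It has descent by Lemma 2.1(d). Cocartesian transport along $\iota$ defines a functor $\Phi$ over $\mathcal A$ with components
$$(\iota_X,1)_!\colon\mathrm{Prof}(X(b),1)\to\mathrm{Prof}(TX,1).$$
It preserves cocartesian arrows and fibrewise colimits.

The presheaves $v\otimes X(b)(-,y)$ generate $\mathrm{Prof}(X(b),1)$ under colimits. Evaluating on them shows that $\Phi$ preserves cartesian arrows over $\alpha\colon X'\to X$ exactly when the naturality square $(X'(b);TX',X(b);TX)$ is exact.

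Every map $h^{a'}\to K\otimes h^a$ is a map of representables followed by a map $k\otimes1\colon h^a\to K\otimes h^a$ with $k\in K$. The square of the first map is exact because $w$ is generic. Exactness for the second is the Yoneda formula
$$\int^{f}W(a)(u,f^*w)\otimes K(k,k')\otimes B(a,b)(f,g)\simeq K(k,k')\otimes W(a)(u,g^*w).$$
By Lemma 5.1, all naturality squares are exact. ∎

**Proof of Theorem B.** Lax colimits over an (∞,2)-category $B$ are colimits weighted by a functor $W\colon B^{op}\to\mathrm{Cat}_\infty$ [GHL; AHM, §5]. The legs of the universal cocone correspond to objects $w_a\in W(a)$. Its transformations correspond to arrows $w_a\to f^*w_b$.

We need the known description of this weight. The value $W(d)$ is the lax colimit of $B(d,-)$. By [AHM, §5.3], it is the lax slice under $d$ with all 2-morphisms inverted. Thus every object of $W(d)$ has the form $x^*w_a$ with $x\colon d\to a$, and $\mu$ is an equivalence
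$$\operatorname*{colim}_{f\in B(a,b)^{op}}B(d,b)(fx,y)\ \simeq\ W(d)(x^*w_a,y^*w_b).\tag{$*$}$$
When $B$ is an ∞-category, $W(d)=B_{d/}$ and $(*)$ is the usual formula for mapping spaces in a slice.

We check that $w_b$ is generic. By change of enrichment, it suffices to do this in spaces. Let $F=B(d,-)$, and write $u\in W(a)$ as $z^*w_e$ with $z\colon a\to e$. By $(*)$ and the Yoneda formula, the source of $\lambda$ is
$$\int^f\operatorname*{colim}_{g\in B(e,b)^{op}}B(a,b)(gz,f)\times B(d,b)(fx,y)\ \simeq\operatorname*{colim}_{g\in B(e,b)^{op}}B(d,b)(gzx,y).$$
Naturality of $\mu$ along $x\colon h^a\to h^d$ identifies $\lambda$ with the map $(*)$ for the pair $(zx,y)$. So $\lambda$ is an equivalence, and $w_b$ is generic.

Next, $(*)$ with $x=\mathrm{id}_a$ gives
$$W(a)(w_a,f^*w_b)\simeq|B(a,b)_{/f}|\simeq *.$$
Apply Proposition 6.1 to an arbitrary $F\colon B\to\mathrm{Cat}_V$, with $u=w_a$ and $w=w_b$. The source of $\lambda$ becomes $\operatorname{colim}_{f\in B(a,b)^{op}}F(b)(fx,y)$, and $\lambda$ becomes $\mu$. So the universal lax cocone satisfies the condition on hom objects.

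Its legs are jointly surjective by Lemma 2.2, because $[z^*w_e,x]\simeq[w_e,zx]$.

Finally, any lax cocone is classified by a functor $W\star F\to E$. By what we have shown, this functor is surjective exactly when the legs are jointly surjective. It is fully faithful exactly when the maps $\mu$ for $E$ are equivalences. ∎

In particular, lax colimits preserve fully faithful functors, so the lax weights are Grothendieck weights.

## 7. Diagrams indexed by ∞-categories

**Proof of Theorem C.** A cospan $h^a\to h^d\leftarrow h^b$ comes from a span $\sigma$ in $C$. Consider the functor to spaces
$$P=C(a,-)\times_{C(d,-)}C(b,-).$$
Pullback squares of spaces are exact. Indeed, the coend in the definition is the fibre of the pullback over $(u,w)$, which is the space of paths between the images of $u$ and $w$. Exactness is preserved by change of enrichment. So $(P;h^a,h^b;h^d)$ is pointwise exact in $\mathcal A$.

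The functor $P$ classifies the left fibration $C_{\sigma/}\to C$. Hence
$$P\simeq\operatorname*{colim}_{c\in(C_{\sigma/})^{op}}h^c,\qquad TP\simeq\operatorname*{colim}_{c\in(C_{\sigma/})^{op}}W(c).$$
The criterion now follows from Lemma 4.2(b) and condition (3) of Theorem A.

(a) A pushout of $\sigma$ is an initial object of $C_{\sigma/}$, so $TP$ is the value of $W$ on it.

(b) For the constant weight $1$, the $V$-category $TP$ is the one associated with the space $|C_{\sigma/}|$. The square $(|C_{\sigma/}|;1,1;1)$ is exact precisely when $|C_{\sigma/}|\otimes\mathbb 1\to\mathbb 1$ is an equivalence.

(c) Put $D=C_{\sigma/}$. For $c\in D$ we have $D_{c/}\simeq C_{c/}$, and $\operatorname{colim}_{c\in D^{op}}D_{c/}\simeq D$ by [GHN, Corollary 7.5]. Every arrow of $D$ lying over $S$ comes from such an arrow in one of these slices. The universal property of localization therefore gives $TP\simeq D[S^{-1}]$. ∎

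**Example 7.1 (markings stable under pushout).** Suppose that $C$ has pushouts and that $S$ is stable under cobase change. Each restriction functor $C_{a/}\to C_{d/}$ has a left adjoint given by pushout. Both functors preserve arrows lying over $S$, so the adjunction descends to the localizations.

If $p$ and $y$ have left adjoints $p^L$ and $y^L$, the Yoneda formula shows that $(P;A,A';G)$ is exact precisely when $y^Lx\to qp^L$ is invertible. In our case this map is the equivalence
$$b\sqcup_dz\simeq(b\sqcup_da)\sqcup_az.$$
So $\chi$ computes the hom objects of these partially lax colimits for every $V$.

**Example 7.2 (pushout products).** Let $C=[1]$. A weight is a functor $K\to L$, and the weighted colimit of $A\to A'$ is
$$(L\otimes A)\sqcup_{K\otimes A}(K\otimes A').$$
The only span without an identity leg is $1\leftarrow0\to1$, and its square is $(K;K,K;L)$. So this is a Grothendieck weight exactly when $K\to L$ is fully faithful.

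**Example 7.3 (the class depends on $V$).** Let $C=K(\mathbb Z/2,2)^{\triangleleft}$, with initial object $d$ and other object $a$. A span with an invertible leg has a pushout. The only other span is $a\leftarrow d\to a$, whose ∞-category of cocones is
$$\Omega K(\mathbb Z/2,2)\simeq\mathbb{RP}^\infty.$$
Let $V$ be the derived ∞-category of a commutative ring $R$. By Theorem C(b), $C$-indexed colimits of $V$-categories preserve fully faithful functors if and only if $2$ is invertible in $R$. For unenriched ∞-categories they do not. So the converse of Corollary 5.3 fails.
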